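\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemm}{Lemma}
\newtheorem{Coro}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eop}{\hfill\rule{1mm}{3.8mm}\medskip}
\newcommand{\pf}[1]{\noindent\textbf{Proof of #1} : }

\title{Every volume-preserving map of $\R^n$, $n\ge3$,\\
is a composition of two Nambu flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
{\small\textbf{abstract}}\\
\vspace{3mm}
\begin{minipage}{.85\linewidth}
\small
An invertible volume-preserving map defines a Nambu system whose time is one
of the initial values of the map. We show that systems of this kind also
generate the maps themselves. For $n\ge3$, every smooth volume-preserving
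diffeomorphism of $\R^n$ is exactly the composition of the time-one maps of
two such systems, and one system is not enough in general. No condition at
infinity is imposed, and the Hamiltonians are real analytic if the map is.
Any positive Jacobian is allowed if one of the two brackets carries a weight.
\end{minipage}
\end{center}

\section{Introduction}

Saito, Shudo, Yamamoto and Yoshida \cite{SSYY} observed that the image of a
point under a $2$-dimensional map obeys Hamilton's equations when one initial
value is regarded as time. Yamamoto \cite{Ya} carried this over to $n$
dimensions, where Nambu's equations appear. We recall the result in the form
given in \cite{SSYY2}.

\begin{Theo}[\cite{Ya,SSYY2}]\label{old}
Let $\Phi:(\la_1,\dots,\la_{n-1},t)\mapsto(q_1,\dots,q_n)$ be a
diffeomorphism whose Jacobian $\det J_\Phi$ is independent of $t$. Regard
$h_j=\la_j$ $(j\le n-2)$ and $h_{n-1}=\int\det J_\Phi\,d\la_{n-1}$ as
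functions of $q$. Then $q(t)$ solves
\begin{equation}\label{NH}
\frac{df}{dt}=\{h_1,\dots,h_{n-1},f\},\qquad
\{f_1,\dots,f_n\}=\frac{\pl(f_1,\dots,f_n)}{\pl(q_1,\dots,q_n)} .
\end{equation}
\end{Theo}

In \cite{Ya} this is applied to the iterates $\Phi=s^m$ of a map $s$, and in
\cite{SSY} the condition on the Jacobian is removed by a change of time.
These systems describe the response to a change of an initial value. Their
motion is not the motion $x^i\mapsto x^{i+1}=s(x^i)$ of the discrete system,
and a new set of Hamiltonians is needed for each $m$.

Our purpose is to make the correspondence hold for the dynamics itself. We
prove that for $n\ge3$ every volume-preserving diffeomorphism $s$ of $\R^n$ is
obtained by following one Nambu system of Theorem \ref{old} for unit time and
then a second one for unit time (Proposition \ref{main}). The number two is
optimal. It follows that all iterates of $s$ lie on the trajectories of one
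time-periodic Nambu system. It also follows that $s$ is a single commutator of
volume-preserving diffeomorphisms. Both statements hold with real analytic
dependence on $q$ when $s$ is real analytic.

The equations (\ref{NH}) are due to Nambu \cite{Nam}, and general Nambu
brackets to Takhtajan \cite{Ta}. The closest work on the factorization of maps
is the following. McDuff \cite{Mc} proved that every volume-preserving
diffeomorphism of $\R^n$, $n\ge3$, is a finite product of commutators.
Brandenbursky and K\c{e}dra \cite{BK} wrote every compactly supported
Hamiltonian diffeomorphism of $\R^{2n}$ as a product of three autonomous ones.
Without a volume form, the commutator length of diffeomorphisms of $\R^n$ is
bounded \cite{Ry}, and Bhat and Vlamis \cite{BV} showed that every
orientation-preserving homeomorphism of $\R^n$ is one commutator. We take from
Tsuboi \cite{Ts} and \cite{BV} the idea of choosing a map $T$ so strong that
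$sT$ has the same dynamics as $T$. Their maps have a source or a sink, which a
volume-preserving map cannot have. We therefore put both at infinity, at the
ends of two rays. In dimension three, Nambu's original case, two unknotted
rays may form a knotted pair \cite{FA,CKS}, and this is the main difficulty.
Our treatment of it is modelled on the crossing changes of Burago, Ivanov and
Polterovich \cite{BIP}.

\section{$n$-dimensional maps}

Throughout, $n\ge3$, and a \emph{map} is an orientation-preserving $C^\infty$
diffeomorphism of $\R^n$ onto itself. Products of maps are compositions, and
$J_s$ is the Jacobi matrix of $s$. We write
\[
x=(x',x_n),\qquad \Omega=dx_1\wedge\dots\wedge dx_n,\qquad
\tau^t(x)=(x',x_n+t).
\]
Given a map $\Phi$, call $(\la_1,\dots,\la_{n-1},t)=\Phi^{-1}(q)$ the initial
values of $q$. The flow that advances the last initial value is
\[
N_\Phi^t=\Phi\,\tau^t\,\Phi^{-1}.
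\]
Put $h_j=\la_j(q)$. By the chain rule, this flow solves
\begin{equation}\label{wNH}
\frac{df}{dt}=w_\Phi\,\{h_1,\dots,h_{n-1},f\},\qquad
w_\Phi=(\det J_\Phi)\circ\Phi^{-1}.
\end{equation}
The weighted bracket $w_\Phi\{\cdot,\dots,\cdot\}$ is a Nambu bracket, since
it is the standard one in the coordinates $(\la,t)$. If $\Phi$ preserves
volume, then $w_\Phi=1$ and (\ref{wNH}) is the system of Theorem \ref{old}.
Our main result is the following.

\begin{Prop}\label{main}
For every map $s$ there are a map $\Phi$ and a volume-preserving map $\Psi$
such that
\begin{equation}\label{fact}
s=N^1_\Phi\circ N^1_\Psi .
\end{equation}
They can be chosen so that both of the following hold.
\begin{enumerate}
\item If $s$ preserves volume, then so does $\Phi$. Both factors are then
time-one maps of complete autonomous Nambu systems {\rm(\ref{NH})}.
\item If $s$ is real analytic, then so are $\Phi$ and $\Psi$, and hence all
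the Hamiltonians.
\end{enumerate}
For every $n\ge3$ there is an analytic volume-preserving map which is not the
time-one map of any autonomous smooth flow.
\end{Prop}

The flows of (\ref{NH}) preserve volume, so the weight cannot be avoided when
$\det J_s\not\equiv1$.

We fix some symbols and prove six lemmas. Put
\[
\sigma=\tau^4,\qquad \iota(x)=(-x_1,x_2,\dots,x_{n-1},-x_n),
\]
\[
\Pi=\{x_n=-2\},\qquad H=\{x_n\ge-2\},\qquad D=\{-2\le x_n<2\}.
\]
A \emph{translation} is a map of the form $\Phi\sigma\Phi^{-1}$. It is a
\emph{Nambu translation} if $\Phi$ can be chosen volume-preserving. Both
$\sigma$ and $\sigma^{-1}=\iota\sigma\iota^{-1}$ are conjugate to $\tau^1$ by
linear maps of determinant one. So (\ref{fact}) amounts to finding a Nambu
translation $T$ such that $sT$ is a translation. Supports are closed in
$\R^n$, isotopies start at the identity, and ``near $C$'' means on a
neighbourhood of $C$. The strong $C^r$ topology is the Whitney topology, in
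which the allowed error is an arbitrary positive continuous function.

\begin{Lemm}\label{trans}
Let $S$ be a map.
\begin{enumerate}
\item If $S=\sigma$ near $\Pi$ and every orbit of $S$ meets $D$, then
$S=\Phi\sigma\Phi^{-1}$ with $\Phi=\id$ on $D$. If $S$ preserves volume, so
does $\Phi$.
\item There is $\varepsilon>0$ such that, if $|S-\sigma|<\varepsilon$ and
$|J_S-J_\sigma|<\varepsilon$ everywhere, then $S=\Phi\sigma\Phi^{-1}$ with
$\Phi(D)$ of infinite volume.
\item If $S=\Phi\sigma\Phi^{-1}$ preserves volume and $\Phi(D)$ has infinite
volume, then $S$ is a Nambu translation.
\item If $S=\Phi\sigma\Phi^{-1}$ is analytic, then $\Phi$ can be replaced by
an analytic map, which preserves volume if $\Phi$ does.
\end{enumerate}
\end{Lemm}

\pf{Lemma \ref{trans}}

1. Since $S=\sigma$ near $\Pi$, we have $S(H)=\sigma(H)$ and
$D=H\setminus S(H)$. Hence the sets $S^j(D)$, $j\in\mathbb Z$, are disjoint,
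and by hypothesis they cover $\R^n$. Define the bijection $\Phi$ by
$\Phi=S^j\sigma^{-j}$ on $\sigma^j(D)$. The formulas for $j-1$ and $j$ agree
near $\sigma^j(\Pi)$. So $\Phi$ is a map, and it has the stated properties.

2. Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Put
\[
E(x)=x+\chi(x_n)\,(S\sigma^{-1}(x)-x).
\]
For small $\varepsilon$, the matrix $J_E$ is everywhere within $1/2$ of the
identity, so $E$ is a map. The map $S_1=E^{-1}SE$ equals $\sigma$ near $\Pi$
and increases $x_n$ by at least $4-3\varepsilon$. Every orbit of $S_1$
therefore has a first point in $H$, and this point lies in
$H\setminus S_1(H)=D$. Apply part 1 to $S_1$, and note that $E(D)$ contains
$\{-2\le x_n\le0\}$.

3. We use the theorem of Greene and Shiohama \cite{GS}: on a connected
oriented manifold with one end, two positive volume forms of infinite total
volume are related by a diffeomorphism. The forms $\Omega$ and $\Phi^*\Omega$
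descend to $C=\R^n/\langle\sigma\rangle\cong\R^{n-1}\times S^1$, which has one
end, and both have infinite volume there. A lift $\varphi$ of the resulting
diffeomorphism of $C$ satisfies $\varphi^*\Phi^*\Omega=\Omega$ and
$\varphi\sigma\varphi^{-1}=\sigma^{\pm1}$. Replace $\Phi$ by $\Phi\varphi$ or
by $\Phi\varphi\iota$, according to the sign.

4. The quotient $M=\R^n/\langle S\rangle$ is an analytic manifold, and $\Phi$
induces a smooth diffeomorphism $C\to M$. In the strong $C^1$ topology,
analytic mappings between analytic manifolds are dense (Whitney, Grauert and
Morrey) and diffeomorphisms form an open set \cite[Ch.~2, \S\S1, 5]{Hi}.
Approximate by an analytic diffeomorphism and lift it as in part 3. This gives
an analytic map $\Phi_1$ with $\Phi_1\sigma=S\Phi_1$.

If $\Phi$ preserves volume, we can make the approximation so close that the
$\sigma$-invariant function $\rho=\det J_{\Phi_1}$ exceeds $1/2$. Then
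\[
\Lambda(x)=\Bigl(\int_0^{x_1}\rho\,dx_1,\ x_2,\dots,x_n\Bigr)
\]
is an analytic map with Jacobian $\rho$, and it commutes with $\sigma$. Take
$\Phi_1\Lambda^{-1}$.\eop

The next lemma uses Moser's method \cite{Mo}. Let $\omega_0,\omega_1$ be
positive volume forms with $\omega_1-\omega_0=d\eta$, and define $\xi_t$ by
$i_{\xi_t}((1-t)\omega_0+t\omega_1)=-\eta$. If the flow of $\xi_t$ exists for
$0\le t\le1$, its time-one map pulls $\omega_1$ back to $\omega_0$. Recall
also that on a connected open set, a compactly supported $n$-form of integral
zero has a compactly supported primitive. Part 2 is a relative version of the
argument of \cite{GS}.

\begin{Lemm}\label{vol}
Let $\omega$ be a positive volume form on $\R^n$.
\begin{enumerate}
\item Let $O$ be bounded, open and connected. Let $O'\subset O$ be open and
nonempty, and let $O\setminus O'$ have interior points. For $0<c<\omega(O)$
there is a map $u$ supported in $O$ with $\omega(u(O'))=c$.
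\item Suppose that each of the regions $\{x_n>1\}$, $\{|x_n|<1\}$,
$\{x_n<-1\}$ has infinite $\omega$-volume. Then there is a map $\varphi$
which preserves each region and satisfies $\varphi^*\omega=\Omega$.
\end{enumerate}
\end{Lemm}

\pf{Lemma \ref{vol}}

1. Decrease $\omega$ on a compact subset of $O$ until the volume of $O$ is
less than both $c$ and $\omega(O)-c$. Then add bump forms in $O'$ and in the
interior of $O\setminus O'$ to obtain $\omega'$ with $\omega'(O')=c$ and
$\omega'(O)=\omega(O)$. Moser's method gives $u$ with $u^*\omega=\omega'$.

2. Put $\omega_0=\Omega$ and $\omega_1=\omega$, and let $M$ run over the three
regions. We choose radii $2=R_0<R_1<\cdots$ and modify the two forms so that
they give the same volume to each \emph{cell} $M\cap\{R_j<|x|<R_{j+1}\}$. For
$j=0$ the cell is taken to be $M\cap\{|x|<R_1\}$.

Given $R_j$, let $e_i$ be the current $\omega_i$-volume of the part of the
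$j$-th cell where $|x|\le R_j+1$. Choose $R_{j+1}>R_j+2$ so large that
\[
O=M\cap\{R_j+1<|x|<R_{j+1}+1\}
\]
has $\omega_i$-volume greater than $1+e_0+e_1$, for both $i$ and all three
$M$. The set $O$ is connected because $n\ge3$. By part 1 we can pull back
$\omega_i$ by a map supported in $O$ so that $O\cap\{|x|<R_{j+1}\}$ gets
volume $1+e_{1-i}$. The cell then has volume $1+e_0+e_1$ for both forms. The
sets $O$ are disjoint and locally finite, so for each $i$ these modifications
combine into one map, which preserves the regions.

Now $\alpha=\omega_1-\omega_0$ has integral zero on each cell. Call the
spheres $|x|=R_j$ $(j\ge1)$ and the hyperplanes $x_n=\pm1$ the \emph{walls}.
We construct a primitive of $\alpha$ whose pull-back to every wall vanishes.
Split $\alpha$ into a locally finite sum of forms $f\,dy$, each compactly
supported in a coordinate cube in which the walls are among $y_1=0$ and
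$y_2=0$. With a cut-off function $\chi$ equal to $1$ near $0$, the form
\[
\chi(y_1)\Bigl(\int_0^{y_1}f\,dy_1\Bigr)dy_2\wedge\dots\wedge dy_n
\]
is compactly supported in the cube and pulls back to zero on both
hyperplanes. Its differential equals $f\,dy$ near $y_1=0$. Subtract this
differential and repeat the operation in $y_2$, which keeps the remainder zero
near $y_1=0$.

After summation, the remainder of $\alpha$ vanishes near all walls. By Stokes'
theorem it still has integral zero on each cell, so it has a compactly
supported primitive in each cell. This gives the required primitive of
$\alpha$. The corresponding field $\xi_t$ is tangent to the walls. Hence its
flow exists for $0\le t\le1$ and preserves the regions.\eop

\begin{Lemm}\label{push}
For every continuous function $\mu$ on $\R^n$ there is a volume-preserving map
$u$ such that $u=\id$ on $\{x_n\le-3/2\}$ and $u(x)_n\ge\mu(x)$ on
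$\{x_n\ge-1\}$.
\end{Lemm}

\pf{Lemma \ref{push}}
Let $w$ be a smooth function with $\pl_nw\ge1$ and with $w=x_n$ for
$x_n\le-3/2$. The maps
\[
\Lambda_1(x)=(x',w(x)),\qquad
\Lambda_2(x)=\Bigl(\int_0^{x_1}\pl_nw\,dx_1,\ x_2,\dots,x_n\Bigr)
\]
have the same Jacobian. So $u_w=\Lambda_1\Lambda_2^{-1}$ preserves volume, and
it is the identity for $x_n\le-3/2$.

First take $w_1=x_n+\kappa(x_n)|x'|^2$, where $\kappa$ is nondecreasing, zero
on $(-\infty,-3/2]$ and one on $[-1,\infty)$. On $\{x_n\ge-1\}$ we get
$u_{w_1}(x)=(x',x_n+|x'|^2)$. The function $x_n+|x'|^2$ is proper on this
half-space. We can therefore choose $w_2=w_2(x_n)$ as above, growing so fast
that $w_2(x_n+|x'|^2)\ge\mu(x)$ there. Put $u=u_{w_2}u_{w_1}$.\eop

We turn to rays. Put $\ell_\pm=\{x'=0,\ \pm x_n\ge1\}$. A \emph{ray} is the
image of $\ell_+$ under a map, and a \emph{tail} is a closed connected
unbounded subset of a ray. For pairs of rays, which may intersect,
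$(a,b)\cong(a',b')$ means that one map carries $a$ onto $a'$ and $b$ onto
$b'$. A pair is \emph{straight} if it is equivalent to $(\ell_+,\ell_-)$. A
straight pair is disjoint, and it remains straight when its rays are replaced
by tails.

We use general position in the following form. Suppose that two curves $X$ and
$Y$ are closed in an open set $O$ and meet there in a compact set. Then an
isotopy with compact support in $O$ separates them in $O$. Indeed, take
$x\mapsto x+t\chi(x)v$, where $\chi=1$ near the intersection and $v$ is a
small vector outside $\{y-x: x\in X,\ y\in Y\}$. The latter is a null set
because $n\ge3$.

The following lemma is a form of the uniqueness of tubular neighbourhoods.

\begin{Lemm}\label{tube}
Let $O$ be an open neighbourhood of a ray $Y$.
\begin{enumerate}
\item Every diffeomorphism of $Y$ extends to a map supported in $O$.
\item If a map $g$ satisfies $g(Y)=Y$, then some map supported in $O$ equals
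$g$ near $Y$.
\end{enumerate}
\end{Lemm}

\pf{Lemma \ref{tube}}
We may assume $Y=\ell_+$.

1. Choose $\delta>0$ and a smooth function $r>0$ such that
$\{|x'|\le r(x_n),\ x_n\ge1-\delta\}\subset O$. Extend the given
diffeomorphism to a diffeomorphism $\theta$ of $\R$ which is the identity on
$(-\infty,1-\delta]$. In the coordinates $y=x'/r(x_n)$, $z=x_n$, take
\[
(y,z)\longmapsto\bigl(y,\ z+\chi(y)(\theta(z)-z)\bigr),
\]
where $0\le\chi\le1$, $\chi(0)=1$, and $\chi$ is supported in $|y|\le1$.

2. By part 1 we may assume that $g$ fixes $Y$ pointwise. Along $Y$, the matrix
$J_g$ lies in the connected group of matrices of positive determinant that fix
the $n$-th basis vector. Since $Y$ is contractible, there is a smooth family
$L_t(z)$ in this group, $z\in\R$, with $L_0$ the identity and
$L_1(z)=J_g(0,z)$ for $z\ge1$. Put
\[
g_t(x)=(0,x_n)+L_t(x_n)(x',0)+t\bigl[g(x)-(0,x_n)-L_1(x_n)(x',0)\bigr].
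\]
Then $g_0=\id$ and $g_1=g$. Each $g_t$ fixes $Y$ pointwise and has Jacobi
matrix $L_t$ there. Hence $(t,x)\mapsto(t,g_t(x))$ embeds a neighbourhood of
$[0,1]\times Y$. The velocity field of $g_t$ vanishes on $Y$, so it can be cut
off to a bounded field supported in $O$ without being changed near
$[0,1]\times Y$. The time-one map of this field is the required map.\eop

The next lemma says that, when a ray $X$ is moved across a ray $Y$, a third
ray can be carried along so that its position relative to each of them is
unchanged.

\begin{Lemm}\label{cross}
Let $X,Y,Z$ be rays and $W$ a bounded open set, with
$X\cap(Y\cup Z)=\emptyset$ and $Y\cap Z\cap W=\emptyset$. Let $F_t$,
$0\le t\le1$, be an isotopy supported in $W$ with $F_1(X)\cap Y=\emptyset$.
Then there are maps $\alpha,\beta$ supported in $W$ such that
\[
\alpha(X)=F_1(X),\qquad \beta(Y)=Y,\qquad \alpha(Z)=\beta(Z).
\]
\end{Lemm}

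\pf{Lemma \ref{cross}}
A \emph{crossing} is a solution of $F_t(x)=y$ with $x\in X$ and $y\in Y$.
There are none for $t$ near $0$ or $1$. Replace $F_t$ by
$(\id+c(t)\chi v)\circ F_t$. Here $\chi$ is supported in $W$ and equals $1$
near the support of the isotopy, $c(0)=c(1)=0$, and $c=1$ outside short
intervals at $0$ and $1$. For small $v$, the new crossings are solutions of
$y-F_t(x)=v$ in a compact part of the $3$-dimensional space of $(t,x,y)$. By
Sard's theorem we can choose $v$ so that they are finite in number and involve
no endpoint of $X$ or $Y$.

Write $X_t=F_t(X)$, and let $\xi_t$ be the field generating $F_t$. Call a ray
$Z'$ \emph{admissible at time $t$} if there are maps $\alpha,\beta$ supported
in $W$ with $\alpha(X)=X_t$, $\beta(Y)=Y$ and $\alpha(Z)=\beta(Z)=Z'$. Such a
ray misses $X_t$ and $Y\cap W$. The ray $Z$ is admissible at time $0$, and we
need one at time $1$. Let $Z'$ be admissible at time $t_0$. We have two rules.
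\begin{itemize}
\item[(a)] If $\gamma$ is supported in $W$, $\gamma(Y)=Y$ and
$\gamma(X_{t_0})=X_{t_1}$, then $\gamma(Z')$ is admissible at time $t_1$.
\item[(b)] Let $\eta_t$ be a field supported in $W$ and vanishing on $Y$, with
flow $\gamma_t$, $\gamma_{t_0}=\id$. If $\gamma_t(Z')\cap X_t=\emptyset$ for
$t_0\le t\le t_1$, then $\gamma_{t_1}(Z')$ is admissible at time $t_1$.
\end{itemize}
Rule (a) is immediate. For (b), compose $\beta$ with $\gamma_{t_1}$, and
compose $\alpha$ with the flow of a field supported in $W$ which equals
$\eta_t$ near $\gamma_t(Z')$ and $\xi_t$ near $X_t$.

On a closed interval without crossings, we cut off $\xi_t$ near $Y$ without
changing it near $X_t$, and apply (a). It remains to pass a crossing time
$t_*$.

At each point $p\in X_{t_*}\cap Y$ there is a linear function which is
nonconstant on both tangent lines. So the points $p$ have disjoint box
neighbourhoods $Q_p\subset W$, each identified with $\R^{n-1}\times\R$, in
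which $Y$ and $X_t$ are graphs over the last coordinate for all $t$ near
$t_*$. Choose $r>0$ such that the closed Euclidean balls $B(p,2r)$ lie in the
boxes. Then choose an interval $[t_0,t_1]$ about $t_*$ on which the graph
property holds, which contains no other crossing time, and which satisfies
$(t_1-t_0)\max|\xi_t|<r$. Let $Z'$ be admissible at time $t_0$.

We first move $Z'$ out of each $B(p,2r)$. In $Q_p$ the graphs $Y$ and
$X_{t_0}$ are disjoint. A change of coordinates which is affine on each level
of the last coordinate turns them into the lines $x'=0$ and
$x'=(1,0,\dots,0)$. Let $I$ be the segment joining these lines in the level
$x_n=0$. By general position in the complement of the lines, and by (a), we
may assume $Z'\cap I=\emptyset$. Consider the field
\[
\zeta=-\bigl(\phi(x_1),x_2,\dots,x_n\bigr),
\]
where $\phi$ is negative on $(-\infty,0)$, zero on $[0,1]$ and positive on
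$(1,\infty)$. It is tangent to both lines. Cut it off outside a large cube
centred at $0$ which contains $I$ and $B(p,2r)$. Its flow carries this cube
into any given neighbourhood of $I$. We thus obtain a map $\gamma$, compactly
supported in $Q_p$ and preserving both lines, with
$\gamma(B(p,2r))\cap Z'=\emptyset$. By (a) we may replace $Z'$ by
$\gamma^{-1}(Z')$, which misses $B(p,2r)$.

Now the closed set
\[
\Gamma=\{(t,x):\ t_0\le t\le t_1,\ x\in X_t,\ |x-p|\ge r
\text{ for all }p\}
\]
misses $[t_0,t_1]\times Y$. Put $\eta_t=\chi\xi_t$, where $0\le\chi\le1$,
$\chi=1$ near $\Gamma$, and $\chi=0$ on $[t_0,t_1]\times Y$. Let $\gamma_t$ be
its flow and let $z\in Z'$. By the choice of the interval, $\gamma_t(z)$ stays
outside the balls $B(p,r)$. The set of times with $\gamma_t(z)\in X_t$ is
closed. It is also open, because $\eta_t=\xi_t$ near such a point. It does not
contain $t_0$, so it is empty. Rule (b) gives an admissible ray at time
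$t_1$.\eop

\begin{Lemm}\label{rays}
For every map $s$ there are rays $a,b$ such that both $(a,b)$ and $(s(a),b)$
are straight.
\end{Lemm}

\pf{Lemma \ref{rays}}
Put $Z=\ell_+$ and $Y=s(\ell_+)$. If $Y\setminus Z$ is bounded, then $s$
carries some tail $a$ of $\ell_+$ onto a tail of $\ell_+$, and we take
$b=\ell_-$. So assume that $Y\setminus Z$ is unbounded, and replace $Y$ by a
tail whose endpoint is not in $Z$.

Put $X_1=s(\ell_-)$ and $X_0=\{x'=v,\ x_n\le-1\}$, where $v$ is outside the
projection of $Y$ to $\R^{n-1}$. Then $(Z,X_0)$ and $(Y,X_1)$ are straight,
and $X_0\cap Y=\emptyset$. Choose a map $F$ with $F(X_0)=X_1$. There is an
isotopy $F_t$ with $F_1=F$, since $(F(tx)-F(0))/t$ deforms any map to a linear
one.

Call an isotopy a \emph{shell isotopy} if it is supported in a union of sets
$W_j=\{r_j<|x|<r_j'\}$ with $r_j'<r_{j+1}$ and $r_j\to\infty$. The first set
may be a ball. We split $F$ by a standard device (compare \cite{LM}). Choose
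radii $R_j$ increasing so fast that the compact sets
\[
\bigcup_{0\le t\le1}F_t(K_j),\qquad K_j=\{R_j-1\le|x|\le R_j+1\},
\]
lie in distinct members $W_j$ of such a family of shells. Cutting off the
field of $F_t$ gives an isotopy $G_t$, supported in $\bigcup W_j$, with
$G_t=F_t$ on all $K_j$. Then $E_t=G_t^{-1}F_t$ is the identity on the $K_j$.
So it is a shell isotopy for a second family $V_i$, and $F=G_1E_1$.

Since $X_0$ and $X_1$ miss $Y$, the set $E_1(X_0)\cap Y$ lies in the supports
of both $E_1$ and $G_1$. General position in each $V_i\cap W_j$ gives an
isotopy $P_t$, supported in the union of these sets, such that $P_1E_1(X_0)$
misses $Y$. Replacing $E_t$ by $P_tE_t$ and $G_t$ by $G_tP_t^{-1}$, we may
assume $E_1(X_0)\cap Y=\emptyset$.

\medskip\noindent
\emph{Claim.} Let $X,Y,Z$ be rays such that $X$ misses $Y\cup Z$, and
$Y\setminus Z$ is unbounded and contains the endpoint of $Y$. Let $A_t$ be a
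shell isotopy with $A_1(X)\cap Y=\emptyset$. Then there is a ray $Z'$ with
$(Z',A_1(X))\cong(Z,X)$ and $(Z',Y)\cong(Z,Y)$.
\medskip

To see this, let $W_j$ be the shells of $A_t$, and parametrize $Y$ by
$[0,\infty)$. The ray $Y$ crosses all sufficiently distant gaps between the
shells. Hence $Y\cap\bigcup W_j$ is covered by disjoint intervals
$[0,d_0],[c_1,d_1],\dots$ of positive length tending to infinity. The set
$Y\setminus Z$ is open in $Y$, so it contains a family of intervals of the
same kind. Choose a diffeomorphism of $Y$ carrying the second family onto the
first. By Lemma \ref{tube} it extends to a map $\gamma$ supported in the
complement of $X$. Then $Y\cap\gamma(Z)\cap W_j=\emptyset$ for all $j$. Apply
Lemma \ref{cross} to $X,Y,\gamma(Z)$ in each $W_j$ separately. The resulting
maps have disjoint, locally finite supports, so they combine into maps
$\alpha$ and $\beta$. The ray $Z'=\alpha\gamma(Z)=\beta\gamma(Z)$ proves the
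claim.

The hypotheses on the three rays hold again for $A_1(X),Y,Z'$. We can thus
apply the claim to $E_t$ and then to $G_t$. This yields a ray $Z''$ with
$(Z'',X_1)\cong(Z,X_0)$, and a map $\beta$ with $\beta(Z)=Z''$ and
$\beta(Y)=Y$. Put $b=\beta^{-1}(X_1)$. Then
\[
(Z,b)\cong(Z'',X_1)\cong(Z,X_0),\qquad (Y,b)\cong(Y,X_1),
\]
so both pairs are straight. Take $a=s^{-1}(Y)$, which is a tail of $Z$.\eop

\pf{Proposition \ref{main}}
Put $H_\pm=\{\pm x_n\ge1\}$. We say that $s$ \emph{splits on} a pair of sets
$(A,B)$ if $s=g_-g_+$ with maps such that $g_+=\id$ on $A$ and $g_-=\id$ on
$B$.

\medskip\noindent
(i) : \emph{The map $s$ splits on a pair of neighbourhoods of two rays.}

Take $a,b$ from Lemma \ref{rays}. Choose maps $P_0$ and $Q_0$ which carry
$(\ell_+,\ell_-)$ onto $(a,b)$ and $(s(a),b)$, respectively. By Lemma
\ref{tube} there are maps $\gamma_\pm$, supported in $\{\pm x_n>0\}$, with
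$\gamma_+=Q_0^{-1}sP_0$ near $\ell_+$ and $\gamma_-=Q_0^{-1}P_0$ near
$\ell_-$. Put $Q=Q_0\gamma_+\gamma_-$. Then $g_-=QP_0^{-1}$ is the identity
near $b$, $g_+=P_0Q^{-1}s$ is the identity near $a$, and $s=g_-g_+$.

\medskip\noindent
(ii) : \emph{There is a volume-preserving map $P$ such that $P^{-1}sP$ splits
on $(H_+,H_-)$.}

Suppose that $s$ splits on $(A,B)$. We note two operations.
\begin{itemize}
\item If a map $u$ is the identity on $B\cup s^{-1}(B)$, then $s$ splits on
$(u(A),B)$. Indeed, $ug_+u^{-1}$ is the identity on $u(A)$. The other factor
$sug_+^{-1}u^{-1}$ is the identity on $B$, because $g_+^{-1}=s^{-1}$ on $B$.
\item If a map $v$ is the identity on $A\cup s(A)$, then $s$ splits on
$(A,v(B))$. The factors are $vg_-v^{-1}$ and $vg_-^{-1}v^{-1}s$.
\end{itemize}

Choose open spherical shells $O_1,O_2,\dots$ tending to infinity, each of
volume greater than $1$ and meeting $a$ and $b$, such that the sets
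$\overline{O_j}\cup s(\overline{O_j})$ are pairwise disjoint. Removing two
rays from a shell leaves a connected open set of the same volume. So there are
connected open sets $U_j$ of volume greater than $1$, with
$\overline{U_j}\subset O_j$, as follows (indices modulo $3$):
\[
\begin{array}{ll}
j\equiv0: & U_j\text{ meets }a,\text{ and }\overline{U_j}
\text{ misses }b\cup s^{-1}(b);\\
j\equiv1: & U_j\text{ meets }b,\text{ and }\overline{U_j}
\text{ misses }a\cup s(a);\\
j\equiv2: & \overline{U_j}\text{ misses }a\cup b.
\end{array}
\]
The closed sets
\[
\hat a=a\cup\bigcup_{j\equiv0}\overline{U_j},\qquad
\hat b=b\cup\bigcup_{j\equiv1}\overline{U_j},\qquad
\hat c=\bigcup_{j\equiv2}\overline{U_j}
\]
are pairwise disjoint, and $s(\hat a)\cap\hat b=\emptyset$. Choose open sets
$U\supset\hat a$ and $V\supset\hat b$, both missing $\hat c$, with
$(U\cup s(U))\cap V=\emptyset$.

For a smooth function $r>0$, define the map
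\[
\Theta(x)=(r(z)x',\,z),\qquad z=(1+|x'|^2)x_n .
\]
It fixes the $x_n$-axis pointwise and carries $H_\pm$ into
$\{\pm x_n\ge1,\ |x'|\le r(x_n)|x_n|^{1/2}\}$. Hence, by (i), we can choose
$r$ so small that $A=P_0\Theta(H_+)$ lies in $U$, $B=P_0\Theta(H_-)$ lies in
$V$, and $s$ splits on $(A,B)$.

For $j\equiv0$, the set $A\cap U_j$ contains a small ball. By Lemma
\ref{vol}.1, a map supported in $U_j$ inflates this ball to volume $1$. The
product $u$ of these maps is supported in $U$, and $u(A)$ has infinite volume.
In the same way we find $v$, supported in $V$, such that $v(B)$ has infinite
volume. By the two operations above, $s$ splits on $(u(A),v(B))$.

The map $P_1=vuP_0\Theta$ carries $(H_+,H_-)$ onto this pair, and the image of
$\{|x_n|<1\}$ contains $\hat c$. Thus Lemma \ref{vol}.2 applies to
$P_1^*\Omega$. With the map $\varphi$ that it provides, $P=P_1\varphi$ has the
required properties.

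\medskip\noindent
(iii) : \emph{There is a Nambu translation $T$ such that $sT$ is a
translation, and a Nambu translation if $s$ preserves volume.}

This assertion is invariant under conjugation by $P$. So we may assume
$s=g_-g_+$ with $g_\pm=\id$ on $H_\pm$. Lemma \ref{push} and its conjugate by
$\iota$ give volume-preserving maps $u,v$ such that $u=\id$ on
$\{x_n\le-3/2\}$, $v=\id$ on $\{x_n\ge3/2\}$, and
\[
\begin{array}{ll}
u(x)_n\ge\max(|x|,|g_-^{-1}(x)|)+1 & \text{if }x_n\ge-1,\\[1mm]
v(x)_n\le-\max(|x|,|g_+(x)|)-1 & \text{if }x_n\le1 .
\end{array}
\]
Define
\[
T=v^{-1}\sigma u,\qquad S=g_+Tg_-=g_-^{-1}(sT)g_- .
\]
Then $S=\sigma$ near $\Pi$. The maps $u$ and $g_-$ preserve $H$, and $v$ and
$g_+$ are the identity on $\sigma(H)$. The symmetric statements hold for
$\{x_n\le2\}$. Therefore
\[
S=\sigma ug_-\ \text{ on }H,\qquad
S^{-1}=\sigma^{-1}vg_+^{-1}\ \text{ on }\{x_n\le2\}.
\]
Since $g_-$ preserves $\{x_n\ge-1\}$ and $g_+$ preserves $\{x_n\le1\}$, we
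obtain
\begin{equation}\label{escape}
|S(x)|\ge|x|+1\ \text{ if }x_n\ge-1,\qquad
|S^{-1}(x)|\ge|x|+1\ \text{ if }x_n\le1 .
\end{equation}

Let $x_n\ge2$. Then $S^{-1}(x)\in H$. Either $S^{-1}(x)\in D$, or its last
coordinate is again at least $2$, in which case $|S^{-1}(x)|\le|x|-1$ by
(\ref{escape}). The second alternative cannot repeat forever, so the backward
orbit of $x$ meets $D$. Similarly, if $x_n<-2$, the forward orbit meets $D$.
Hence Lemma \ref{trans}.1 applies to $S$.

The same argument, with $g_\pm$ replaced by the identity, applies to $T$. As
$T$ preserves volume, it is a Nambu translation. Moreover
$sT=g_-Sg_-^{-1}=\Phi\sigma\Phi^{-1}$, where $\Phi(D)=g_-(D)$ contains
$\{-2\le x_n\le-1\}$. If $s$ preserves volume, Lemma \ref{trans}.3 shows that
$sT$ is a Nambu translation. The identity $s=(sT)\,T^{-1}$ proves
(\ref{fact}) and assertion 1.

\medskip\noindent
(iv) : \emph{The analytic case.}

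Let $s$ be analytic. By (iii), $T=\Psi\sigma\Psi^{-1}$ and
$sT=\Phi\sigma\Phi^{-1}$, where $\Psi$ preserves volume, and so does $\Phi$ if
$s$ does. Thus $T$ is the time-$4$ map of the system (\ref{NH}) whose
Hamiltonians are the first $n-1$ components of $\Psi^{-1}$. By Whitney's
theorem, we can approximate these Hamiltonians by analytic functions in the
strong $C^2$ topology.

The new Nambu field is analytic and divergence-free. In the coordinates given
by $\Psi$, it is as close as we wish to $\pl/\pl x_n$ in the strong $C^1$
topology. In these coordinates it is therefore complete, and its trajectory
from $x$ stays within distance $5$ of $x$ up to time $4$. By Gronwall's
inequality, its time-$4$ map $T'$ is as close as we wish to $T$ in the strong
$C^1$ topology.

Composition with a fixed map, on either side, is continuous in this topology.
So we can arrange that $\Psi^{-1}T'\Psi$ and $\Phi^{-1}sT'\Phi$ both satisfy
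the hypothesis of Lemma \ref{trans}.2. By parts 2 and 3 of that lemma, $T'$ is
a Nambu translation and $sT'$ is a translation, which is a Nambu translation
if $s$ preserves volume. Both $T'$ and $sT'$ are analytic. Part 4 now provides
analytic conjugating maps, and assertion 2 follows.

\medskip\noindent
(v) : \emph{One flow is not enough.}

Let $s=\mathrm{diag}(-2,-3,c,\dots,c)$ with $c=6^{-1/(n-2)}$. Suppose that $s$
is the time-one map of a flow. The flow commutes with $s$, so it fixes the
unique fixed point $0$. The Jacobi matrix at $0$ of the time-$1/2$ map is then
a real square root of $s$. It commutes with $s$ and so preserves the
one-dimensional eigenspace of $-2$. This gives a real number whose square is
$-2$, a contradiction.\eop

The first consequence is that the iteration number can itself serve as the
time of a Nambu system.

\begin{Coro}
For every volume-preserving map $s$ there are smooth Hamiltonians
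$\mathcal H_1(q,t),\dots,\mathcal H_{n-1}(q,t)$, of period $1$ in $t$, such
that the solutions of $dq_i/dt=\{\mathcal H_1,\dots,\mathcal H_{n-1},q_i\}$
exist for all time and satisfy $q(m)=s^m(q(0))$ for all $m\in\mathbb Z$. The
Hamiltonians are analytic in $q$ if $s$ is analytic.
\end{Coro}

Indeed, let $h_j$ and $k_j$ be the Hamiltonians of $N_\Phi$ and $N_\Psi$. Put
$\mathcal H_j=c_1(t)k_j+c_2(t)h_j$, where $c_1$ and $c_2$ are periodic bump
functions, supported modulo $1$ in $(0,1/2)$ and $(1/2,1)$ respectively, with
$\int_0^1c_i^{\,n-1}dt=1$.

The second consequence sharpens McDuff's theorem for the standard volume form
and extends it to analytic maps.

\begin{Coro}
For $n\ge3$, every element of the group of smooth volume-preserving
diffeomorphisms of $\R^n$ is a single commutator in that group. The same holds
for the group of real analytic volume-preserving diffeomorphisms.
\end{Coro}

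Indeed, with $N=N_\Phi^1$ and $K=\Psi\iota\Phi^{-1}$, equation (\ref{fact})
reads $s=NKN^{-1}K^{-1}$.

The proof uses $n\ge3$ for general position and for connectedness, and we make
no claim for $n=2$. It also gives no closed formula for the Hamiltonians in
general, although one exists in the second example below.

\section{Example}

\subsection{Lotka-Volterra map}

The example treated in \cite{Ya} is
\[
\bar x_k=x_k\,\frac{1+x_{k+1}+x_{k+1}x_{k+2}}{1+x_{k+2}+x_{k+2}x_k},
\qquad x_{k+3}=x_k .
\]
It has Jacobian $1$, and the formula for its inverse in \cite{Ya} shows that
it is an analytic diffeomorphism of the octant $x_1,x_2,x_3>0$. The
coordinates
\[
\bigl(\log(x_1x_2x_3),\ \ x_1x_2x_3\log x_2,\ \ \log x_3\bigr)
\]
identify the octant analytically with $\R^3$. They have Jacobian $1$, so they
preserve the Nambu bracket.

By Proposition \ref{main}, each Lotka-Volterra step is the composition of two
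complete Nambu flows, with Hamiltonians analytic on the whole octant. It is
not a single $N^1_\Phi$, because it fixes the points $x_1=x_2=x_3$, whereas
$N^1_\Phi$ has no fixed point.

\subsection{Three-dimensional H\'enon map}

For any polynomial $Q$, consider the volume-preserving map
\[
s(q_1,q_2,q_3)=\bigl(q_2,\ q_3,\ q_1+Q(q_2,q_3)\bigr).
\]
Here the two systems can be written down. Put $u=2q_2-q_1-q_3$, and choose a
polynomial $W$ with
\[
W(x+1,y)-W(x,y)=Q(x+1,y)+3(x+1)-3y .
\]
\begin{itemize}
\item Hamiltonians of the first system
\[
k_1=q_3-q_2+\frac{u(u-1)}2,\qquad
k_2=q_2-k_1u+\frac{u(u-1)(u-2)}6 .
\]
\item Hamiltonians of the second system
\[
h_1=q_2,\qquad h_2=q_3-W(q_1,q_2).
\]
\item Initial values
\[
\Psi^{-1}(q)=(k_1,k_2,u),\qquad \Phi^{-1}(q)=(h_1,h_2,q_1).
\]
Both are polynomial maps of Jacobian $1$ with polynomial inverses.
\item Time-one maps
\[
\begin{array}{l}
N^1_\Psi(q)=(q_2-1,\ q_3,\ q_1-3q_2+3q_3),\\[1mm]
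N^1_\Phi(q)=\bigl(q_1+1,\ q_2,\ q_3+Q(q_1+1,q_2)+3(q_1+1)-3q_2\bigr).
\end{array}
\]
\end{itemize}
The first map fixes $k_1,k_2$ and increases $u$ by one. The second fixes
$h_1,h_2$ and increases $q_1$ by one. Substitution gives
$N^1_\Phi N^1_\Psi=s$.

For $Q=q_3^2-\frac12q_2-\frac52q_3$, the origin is an isolated fixed point of
$s$ with eigenvalues $-1$, $-2$ and $\frac12$. The argument in (v) shows that
this map is not the time-one map of any autonomous smooth flow, so both
systems are needed.

\end{document}
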